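\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\begin{center}
{\Large \bf Hamiltonian Cycles in $k$-Connected \\ Regular Bipartite Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract:}
We characterize, for every $\varepsilon>0$ and all sufficiently large $D$, the Hamiltonian $D$-regular bipartite graphs of order at most $(10-\varepsilon)D$. Among connected graphs, the only obstruction is a vertex at which counting forces three edges of the cycle. It follows that H\"aggkvist's conjecture holds for large $D$: every 2-connected $D$-regular bipartite graph of order at most $6D$ is Hamiltonian. Li conjectured the same for 3-connected graphs of order at most $8D$. We prove this for large $D$ when the order is less than $8D$, and we disprove it for every $D\geq 6$ when the order is exactly $8D$. The counterexamples have connectivity greater than $D/3$.

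\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. We write $\delta(G)$ for the minimum degree of $G$, $G[S]$ for the subgraph induced by $S$, and $N(S)$ for the set of vertices with a neighbor in $S$. The number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. A {\it linear forest} is a union of vertex-disjoint paths, and an {\it edge-pair} consists of two edges without a common end.

The classes of a bipartite graph are always named $X$ and $Y$, so each edge has an $X$-end and a $Y$-end. Put $s(S)=|S\cap X|-|S\cap Y|$ and $s(v)=s(\{v\})$. A set $S$ is {\it balanced} if $s(S)=0$. In a $D$-regular bipartite graph, every vertex set $S$ satisfies
\begin{equation}
e(S\cap X,\,Y\setminus S)-e(S\cap Y,\,X\setminus S)=D\,s(S). \label{count}
\end{equation}

In 1980, Jackson proved that regularity allows Dirac's degree condition to be weakened.

\begin{theorem} {\rm (Jackson \cite{J})}
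Every 2-connected $D$-regular graph of order at most $3D$ is Hamiltonian.
\end{theorem}

The 3-connected analogue, conjectured by Bollob\'as and H\"aggkvist, was established for large graphs in 2016.

\begin{theorem} {\rm (K\"uhn, Lo, Osthus, Staden \cite{KLOS2})}
For sufficiently large $D$, every 3-connected $D$-regular graph of order at most $4D$ is Hamiltonian.
\end{theorem}

For bipartite graphs, both bounds were expected to double. The first conjecture of this kind dates from 1976.

\begin{conjecture} {\rm (H\"aggkvist \cite{Hag})} \label{CH}
Every 2-connected $D$-regular bipartite graph of order at most $6D$ is Hamiltonian.
\end{conjecture}

In 1994, Jackson and Li came within an additive constant of it.

\begin{theorem} {\rm (Jackson and Li \cite{JL})} \label{JL}
Every 2-connected $D$-regular bipartite graph of order at most $6D-38$ is Hamiltonian.
\end{theorem}

In 2013, Li proposed the 3-connected version.

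\begin{conjecture} {\rm (Li \cite{L})} \label{CL}
Every 3-connected $D$-regular bipartite graph of order at most $8D$ is Hamiltonian.
\end{conjecture}

Both conjectures are also discussed in \cite{KLOS1}. Theorem \ref{JL} is the best result toward either of them that we know of.

In this paper, we decide both conjectures for large $D$ by describing all non-Hamiltonian graphs in a wider range. A nonempty balanced set $S$ is {\it pendant at} a vertex $v\notin S$ if every vertex of $S$ in the class opposite to $v$ has all its neighbors in $S\cup\{v\}$. By (\ref{count}) with $D=2$, a Hamiltonian cycle leaves $S$ equally often from the two classes, so it contains an edge between $S$ and $v$. Three disjoint sets pendant at one vertex therefore exclude a Hamiltonian cycle. Our main result is a converse.

\begin{theorem} \label{main1}
For every $\varepsilon>0$ there is $D_0$ with the following property. Let $G$ be a connected $D$-regular bipartite graph of order $n\leq(10-\varepsilon)D$, where $D\geq D_0$. Then $G$ is Hamiltonian if and only if there are no three pairwise disjoint sets pendant at the same vertex.
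\end{theorem}

The constant 10 cannot be increased. Below order $8D$, the obstruction is an ordinary vertex-cut.

\begin{theorem} \label{main2}
Let $D$ be sufficiently large, and let $G$ be a connected non-Hamiltonian $D$-regular bipartite graph of order $n<8D$. Then $n\geq 6D+2$, and $G$ has two vertices whose deletion leaves at least three components.
\end{theorem}

Thus, for large $D$, Conjecture \ref{CH} is true, and Conjecture \ref{CL} is true for every order other than $8D$. At that order it fails, even under much higher connectivity.

\begin{theorem} \label{main3}
For every $D\geq 6$, there is a non-Hamiltonian $(\lfloor D/3\rfloor+1)$-connected $D$-regular bipartite graph of order $8D$.
\end{theorem}

\begin{corollary} \label{cor}
For sufficiently large $D$, the least order of a non-Hamiltonian $k$-connected $D$-regular bipartite graph is $6D+2$ if $k=2$, and $8D$ if $3\leq k\leq\lfloor D/3\rfloor+1$.
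\end{corollary}

Our starting point is Hasunuma's construction of connectivity preserving Hamiltonian cycles in Dirac graphs \cite{H}. There, a graph whose connectivity is fragile splits into two dense sides, and each vertex of the cut is given to a side in which it has many neighbors. The crossings are fixed first, as an edge-pair or a pair of short paths. The cycle is then completed by Hamiltonian paths with prescribed ends in the sides. We carry out this plan with up to four dense parts, where the crossings must also compensate exactly for the imbalance of each part.

Several other ideas are borrowed. The partition of a dense regular graph into expanding parts, joined by a balanced system of paths, is due to K\"uhn, Lo, Osthus and Staden \cite{KLOS1}. Flows were used for balancing by Gruslys and Letzter \cite{GL} and by Lo, Patel and Y{\i}ld{\i}z \cite{LPY}. Our main new tool is Lemma \ref{balance}. It redistributes the vertices so that all remaining imbalance is carried by a matching with spare edges, which reduces the problem to the choice of at most six further edges.

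Section 2 constructs the parts and the Hamiltonian paths inside them, and Section 3 deals with the edges between parts. Theorem \ref{main1} is proved in Section 4, and the other results in Section 5. Section 6 shows that the constant 10 is optimal and lists what remains open.

\section{Dense Parts and Hamiltonian Paths}

A digraph of order $N$ is a {\it robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau N\leq|S|\leq(1-\tau)N$, at least $|S|+\nu N$ vertices have $\nu N$ or more in-neighbors in $S$.

\begin{theorem} {\rm (K\"uhn, Osthus, Treglown \cite{KOT})} \label{KOT}
For every $\gamma>0$ there is $\tau_0>0$ such that the following holds whenever $0<\nu\leq\tau\leq\tau_0$ and $N$ is sufficiently large. Every robust $(\nu,\tau)$-outexpander of order $N$ with all in- and out-degrees at least $\gamma N$ has a directed Hamiltonian cycle.
\end{theorem}

In Sections 2--4, we fix $0<\varepsilon<1$, put $\eta=10^{-6}$, and choose constants
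$$1/D_0\ll\rho_1\ll\nu_1\ll\rho_2\ll\nu_2\ll\cdots\ll\nu_4\ll\rho_5\ll\tau\ll\eta,\varepsilon,$$
each sufficiently small in terms of those to its right. The graph $G$ is as in Theorem \ref{main1}, so $2D\leq n\leq 10D$. Given a partition of $V(G)$, an edge is {\it crossing} if its ends lie in different sets.

\begin{lemma} \label{parts}
There is a partition $U_1,\ldots,U_m$ of $V(G)$ with $m\leq4$ such that the following hold for every $i$, where $\rho=\rho_m$ and $\nu=\nu_m$.
\begin{enumerate}
\item[\rm (U1)] At most $\rho n^2$ edges are crossing, $|U_i|\geq1.9D$, and $|s(U_i)|\leq10\rho n$.
\item[\rm (U2)] $\delta(G[U_i])\geq D/4$.
\item[\rm (U3)] If $A\subseteq U_i\cap X$ and $B\subseteq U_i\cap Y$ satisfy $|A|,|B|\geq\tau n$ and $|A|+|B|\geq|U_i|/2-\nu n$, then $e(A,B)\geq\nu n^2$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Suppose that $|S|\geq\tau n$ and at most $\rho_5n^2$ edges leave $S$. As $G$ is bipartite, $D|S|-\rho_5n^2\leq|S|^2/2$. Hence
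\begin{equation}
|S|\geq2D-2\rho_5n/\tau\geq(2-\varepsilon/10)D. \label{size}
\end{equation}
Call a partition into $j\leq5$ sets admissible if each set has at least $\tau n$ vertices and at most $\rho_jn^2$ edges are crossing. The trivial partition is admissible, and by (\ref{size}) no partition into five sets is. Take an admissible partition with the largest number $m$ of sets and, subject to this, with the fewest crossing edges.

Now (U1) follows from (\ref{count}) and (\ref{size}). Moving one vertex keeps all sizes above $\tau n$, so it cannot reduce the number of crossing edges. This gives (U2).

Suppose that $A$ and $B$ violate (U3). Let $B'=(U_i\cap Y)\setminus B$ and $S=A\cup B'$. By (U1), $|B'|\leq|A|+2\nu n$. At most $2\nu n^2$ edges leave $S$ from $A$, so by (\ref{count}) at most $4\nu n^2$ edges leave $S$ from $B'$. Both $S\supseteq A$ and $U_i\setminus S\supseteq B$ have at least $\tau n$ vertices. Splitting $U_i$ into these two sets gives an admissible partition into $m+1$ sets, a contradiction.
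\hfill$\blacksquare$

\bigskip

We keep this partition and these values of $\rho$ and $\nu$. The next lemma says that a set close to a part can be covered by paths with prescribed ends, provided that the sizes of its classes allow it.

\begin{lemma} \label{paths}
Let $U\subseteq V(G)$ satisfy $|U\,\triangle\,U_i|\leq2\sqrt\rho\,n$ for some $i$, and $\delta(G[U])\geq\eta D/2$. Let $u_1,v_1,\ldots,u_t,v_t$ be distinct vertices of $U$, where $1\leq t\leq\sqrt\rho\,n$, such that
$$\sum_{l=1}^t\bigl(s(u_l)+s(v_l)\bigr)=2s(U).$$
Then $G[U]$ has vertex-disjoint paths $P_1,\ldots,P_t$ covering $U$ such that $P_l$ joins $u_l$ and $v_l$.
\end{lemma}

\noindent{\bf Proof:}
Consider any $U'\subseteq U$ with $|U\setminus U'|\leq\nu n/20$. Then $|U'\,\triangle\,U_i|\leq\nu n/10$ and $\delta(G[U'])\geq\eta D/3>2\tau n$. The size of each class of $U'$ is within $\nu n/10$ of $|U'|/2$. By (U3), subsets $A,B$ of opposite classes of $U'$ satisfy
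\begin{equation}
e(A,B)\geq\nu n^2\quad\mbox{if }|A|,|B|\geq2\tau n\mbox{ and }|A|+|B|\geq\frac{|U'|-\nu n}{2}. \label{mix}
\end{equation}
Taking for $B$ the non-neighbors of $A$, we obtain the following.
\begin{enumerate}
\item[$(*)$] If $A$ lies in one class of $U'$ and $|A|\geq2\tau n$, then $N(A)\cap U'$ has at least $|A|+\nu n/4$ vertices or misses fewer than $2\tau n$ vertices of the other class.
\end{enumerate}
Starting from the neighborhood of a vertex and iterating $(*)$, we see that any two vertices of $G[U']$ are joined by a path of order at most $5/\nu$.

If $U'$ is balanced, then $G[U']$ also has a perfect matching. Indeed, let $A$ be a subset of one class. Hall's condition for $A$ follows from the minimum degree when $A$ or its complement in the class has fewer than $\eta D/3$ vertices, and from $(*)$ otherwise.

Choose $P_1,\ldots,P_{t-1}$ in turn, each of order at most $5/\nu$, avoiding the earlier paths and the other prescribed ends. This is possible since at most $7\sqrt\rho\,n/\nu\leq\nu n/40$ vertices are ever excluded. The set $U'$ of uncovered vertices satisfies $2s(U')=s(u_t)+s(v_t)$. If $u_t$ and $v_t$ are in the same class, begin $P_t$ with any edge at $u_t$ in $G[U']$, delete $u_t$ from $U'$, and use the other end of that edge in its place. It remains to find a Hamiltonian path between given vertices $u\in X$ and $v\in Y$ of a balanced set $U'$.

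Let $N=|U'|/2$, so that $n/12\leq N\leq5D$. Take a perfect matching $x_2y_2,\ldots,x_Ny_N$ of $G[U'\setminus\{u,v\}]$, and put $x_1=u$ and $y_1=v$. Form a digraph on $\{1,\ldots,N\}$ with an arc from $a$ to $b\neq a$ whenever $y_ax_b\in E(G)$. Its in- and out-degrees are at least $\eta N/20$.

This digraph is a robust $(\nu/4,50\tau)$-outexpander. Otherwise, let $S$ violate the definition, and let $S'$ consist of the vertices with fewer than $\nu N/4$ in-neighbors in $S$. Then $|S|,|S'|\geq2\tau n$ and $|S|+|S'|\geq N-\nu N/4$. But at most $\nu N^2/4+N$ edges join $\{y_a\mid a\in S\}$ to $\{x_b\mid b\in S'\}$, contrary to (\ref{mix}).

By Theorem \ref{KOT}, the digraph has a directed Hamiltonian cycle. Its arcs and the matching edges form the required path.
\hfill$\blacksquare$

\section{Balancing Matchings and Connectors}

For a partition $V_1,\ldots,V_m$ of $V(G)$, write $X_i=V_i\cap X$ and $Y_i=V_i\cap Y$. For $i\neq j$, let $E_{ij}$ be the set of edges between $X_i$ and $Y_j$. The proof of the next lemma uses an extreme point with few fractional assignments, as in the scheduling algorithm of Lenstra, Shmoys and Tardos \cite{LST}.

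\begin{lemma} \label{balance}
There are a partition $V_1,\ldots,V_m$ of $V(G)$, nonnegative integers $f_{ij}$ for $i\neq j$, and a matching $M$ with $|M|\leq\sqrt\rho\,n/2$ such that the following hold.
\begin{enumerate}
\item[\rm (V1)] $|V_i\,\triangle\,U_i|\leq\sqrt\rho\,n$ and $\delta(G[V_i])\geq\eta D$ for every $i$.
\item[\rm (V2)] $\sum_{j\neq i}(f_{ij}-f_{ji})=s(V_i)$ for every $i$, and $f_{ij}f_{ji}=0$ for all $i\neq j$.
\item[\rm (V3)] If $f_{ij}>0$, then $|M\cap E_{ij}|\geq2f_{ij}+14$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Let $W$ be the set of vertices incident with at least $\eta D$ crossing edges of the partition $U_1,\ldots,U_m$. Then $|W|\leq2\rho n^2/(\eta D)\leq\sqrt\rho\,n$. Put $C_i=U_i\setminus W$.

An edge between $w\in W$ and $C_i$ is {\it heavy} if $w$ has at least $\eta D$ neighbors in $C_i$. By (U2), every vertex of $W$ is incident with a heavy edge. An edge is {\it light} if it is neither heavy nor inside some $C_i$. Each vertex is incident with at most $4\eta D+|W|\leq5\eta D$ light edges. The total number of light edges is at most $\rho n^2+5\eta D|W|\leq11\rho n^2$.

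We give each vertex $v$ a probability vector $p_v$ on $\{1,\ldots,m\}$. For $v\in C_i$ we require $p_v(i)=1$. For $w\in W$ we allow $p_w(i)>0$ only if $w$ has heavy edges to $C_i$. We further require
\begin{equation}
\sum_{xy\ \mathrm{heavy}}\bigl(p_x(i)-p_y(i)\bigr)=0\qquad(1\leq i\leq m), \label{heavy}
\end{equation}
where $x$ denotes the $X$-end. These conditions define a polytope. It is nonempty, since we may let $p_w(i)$ be the proportion of the heavy edges at $w$ that go to $C_i$.

Choose an extreme point, and call $v$ {\it fractional} if $p_v$ has two or more positive entries. The vector of each fractional vertex can be perturbed along a line, independently of the others. With more than $m$ fractional vertices, a nontrivial combination of these perturbations would preserve the $m$ equations (\ref{heavy}). So there are at most four fractional vertices.

For $i\neq j$, put
$$\varphi_{ij}=\frac1D\sum_{xy\ \mathrm{light}}p_x(i)p_y(j).$$
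Sum $p_x(i)-p_y(i)$ over all edges $xy$ of $G$. The edges inside the sets $C_j$ contribute zero, and by (\ref{heavy}) so do the heavy edges in total. Since $G$ is $D$-regular, we obtain
$$\sum_{x\in X}p_x(i)-\sum_{y\in Y}p_y(i)=\sum_{j\neq i}(\varphi_{ij}-\varphi_{ji}).$$
This is the conservation law of a flow on $V(G)\cup\{1,\ldots,m\}$. Each $x\in X$ supplies one unit and sends $p_x(i)$ to node $i$. Each $y\in Y$ demands one unit and receives $p_y(i)$ from node $i$. Node $i$ sends $\varphi_{ij}$ to node $j$.

By the integrality of flow polytopes, this flow is a convex combination of integral flows in which every value is rounded up or down. The arcs $ij$ with $\varphi_{ij}<1/20$ carry less than $12/20$ in total, so one of these integral flows vanishes on all of them. That flow assigns every vertex $v$ to an index $i$ with $p_v(i)>0$, which defines a partition satisfying (V1). Its values $f_{ij}$ satisfy the first equation in (V2), and the second is achieved by cancelling opposite values. Moreover, $f_{ij}>0$ implies $\varphi_{ij}\geq1/20$, and hence
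$$2f_{ij}+14\leq2\varphi_{ij}+16\leq322\,\varphi_{ij}.$$

We select $2f_{ij}+14$ light edges of $E_{ij}$ for each pair with $f_{ij}>0$, treating the pairs in increasing order of $\varphi_{ij}$. The set $E_{ij}$ contains at least $D\varphi_{ij}-20\eta D\geq D\varphi_{ij}/2$ light edges, because at most $20\eta D$ light edges meet fractional vertices. While this pair is treated, at most $12\cdot322\,\varphi_{ij}$ edges have been selected. Each of them meets at most $10\eta D$ light edges, so fewer than $D\varphi_{ij}/2$ light edges are excluded. We can thus choose all the edges to be independent. The resulting matching $M$ has at most $322\cdot11\rho n^2/D\leq\sqrt\rho\,n/2$ edges.
\hfill$\blacksquare$

\bigskip

From now on, the {\it parts} are $V_1,\ldots,V_m$. A {\it connector} is a linear forest $F$ formed by at most $\sqrt\rho\,n$ crossing edges such that:
\begin{enumerate}
\item[(C1)] $\sum_{v\in V_i}s(v)\deg_F(v)=2s(V_i)$ for every part $V_i$;
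\item[(C2)] the multigraph on the parts, in which each path of $F$ is an edge between the parts containing its ends, is connected.
\end{enumerate}
The sum in (C1) equals $\sum_{j\neq i}(|F\cap E_{ij}|-|F\cap E_{ji}|)$. Thus one edge-pair of $M\cap E_{ij}$ for each unit of $f_{ij}$ already gives (C1).

\begin{lemma} \label{cycle}
If $G$ has a connector, then $G$ is Hamiltonian.
\end{lemma}

\noindent{\bf Proof:}
If $m=1$, apply Lemma \ref{paths} to $V(G)$ and the ends of an edge. Let $m\geq2$, and let $F$ be a connector. By (C1), each part contains an even number of ends of paths of $F$. So the multigraph in (C2) has an Euler tour.

This tour orders and directs the paths cyclically, so that each path ends in the part where the next one begins. It thereby pairs up the ends in each part. Let $U$ be obtained from $V_i$ by deleting the vertices of degree two in $F$. By (C1), the sum of $s(v)$ over the ends in $V_i$ is $2s(U)$. By (V1), Lemma \ref{paths} applies to $U$ and these pairs. The resulting paths, taken over all $i$, complete $F$ to a Hamiltonian cycle.
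\hfill$\blacksquare$

\bigskip

Let $R$ be the graph on $\{1,\ldots,m\}$ in which $i$ and $j$ are adjacent if $f_{ij}+f_{ji}>0$. A {\it block} is the union of the parts indexed by a component of $R$. Blocks are balanced by (V2). Let $\Gamma$ be the multidigraph on the blocks with one arc from $Q$ to $Q'\neq Q$ for each edge between $Q\cap X$ and $Q'\cap Y$. By (\ref{count}), every block has equal in- and out-degree. Since $G$ is connected, $\Gamma$ is strongly connected.

A {\it detour} of a block $Q$ is a pair $xy$ such that $x\in X\setminus Q$ and $y\in Y\setminus Q$ both have a neighbor in $Q$. We regard it as a new edge, which stands for a passage through $Q$. Detours of two blocks with the same ends are parallel edges, and so they form a cycle.

\begin{lemma} \label{build}
The graph $G$ has a connector in each of the following situations.
\begin{enumerate}
\item[\rm (a)] There is only one block, or $\Gamma$ has a directed Hamiltonian cycle.
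\item[\rm (b)] Some part is a block, and one can choose a detour of each other block so that these detours form a linear forest inside that part.
\item[\rm (c)] We have $m=4$, and $V_3$ and $V_4$ are blocks. There is a linear forest $F'$ on $V_1\cup V_2$ consisting of one detour of each of $V_3$ and $V_4$, some edges of $M$, and at most two other edges of $E_{12}\cup E_{21}$. It satisfies {\rm (C1)} for $V_1$ and $V_2$, and one of its paths has an end in each of these two parts.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
If there is only one block, take $2f_{ij}$ edges of each $M\cap E_{ij}$.

For the other cases, we first describe how to pass through a block $Q$. Let $F_0$ be a set of at most six edges. Suppose that exactly two of them meet $Q$, one only in its $Y$-end, which lies in $V_a$, and the other only in its $X$-end, which lies in $V_b$. Take a path from $a$ to $b$ in $R$. For each pair of parts of $Q$ with $f_{ij}>0$, choose $2f_{ij}+1$ edges of $M\cap E_{ij}$ if the path steps from $i$ to $j$, choose $2f_{ij}-1$ if it steps from $j$ to $i$, and choose $2f_{ij}$ otherwise. By (V3), they can be taken disjoint from $F_0$. Together with $F_0$, they satisfy (C1) for every part of $Q$. All these numbers are positive, so the chosen edges connect the parts of $Q$.

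In (a), let $F_0$ be the matching given by the arcs of the cycle, and pass through every block. The result is a matching satisfying (C1) and (C2).

In (b) and (c), replace the detour $xy$ of each block $Q$ by an edge from $x$ to $Q$ and an edge from $y$ to $Q$, and pass through $Q$. The result is a linear forest, and the degrees of $x$ and $y$ do not change. So (C1) holds. Each path of the original forest becomes a chain of paths which starts at one of its ends, visits the blocks of its detours, and finishes at its other end. This gives (C2).
\hfill$\blacksquare$

\bigskip

We shall mostly use (c) in the following form. If $p$ joins $X_1$ to $Y_2$ and $q$ joins $X_2$ to $Y_1$, then the {\it trace} of the edge-pair $\{p,q\}$ in $V_i$, for $i=1,2$, is the pair of their ends in $V_i$. We also regard it as a new edge.

\begin{lemma} \label{pair}
Suppose that there are four blocks, and choose one detour of each of $V_3$ and $V_4$. Let $p$ join $X_1$ to $Y_2$ and let $q$ join $X_2$ to $Y_1$, each being an edge of $G$ or a chosen detour. Suppose that every other chosen detour lies inside $V_1$ or inside $V_2$. If, in each of $V_1$ and $V_2$, the trace of $\{p,q\}$ and the detours inside that part form a linear forest, then $G$ has a connector.
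\end{lemma}

\noindent{\bf Proof:}
Let $F'$ consist of $p$, $q$ and the other chosen detours. It has maximum degree at most two, and it satisfies (C1) for the balanced parts $V_1$ and $V_2$. In neither part is the end of $p$ joined to the end of $q$ by a path of detours. Hence $F'$ has no cycle, and its path through $p$ has an end in each part. So Lemma \ref{build}(c) applies.
\hfill$\blacksquare$

\bigskip

If a part contains just one chosen detour, then the condition only asks that this detour differ from the trace.

\section{Proof of Theorem \ref{main1}}

Necessity was shown in Section 1. For sufficiency, suppose that no three pairwise disjoint sets are pendant at the same vertex. By Lemma \ref{cycle}, it is enough to find a connector. Assume that there is none.

Two disjoint sets are {\it adjacent} if an edge joins them. For a part $V_j$, let $A_j=N(Y_j)\setminus V_j$ and $B_j=N(X_j)\setminus V_j$. If $V_j$ is a block, then its detours are the pairs $xy$ with $x\in A_j$ and $y\in B_j$. We write $S-v$ and $S+v$ for deleting and adding a vertex. We use Camion's theorem \cite{C} in its usual extended form: a strongly connected digraph in which every two vertices are adjacent has a directed Hamiltonian cycle.

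\bigskip

\noindent{\bf Claim 1.}\
Let $Q$ and $Q'$ be disjoint nonempty balanced sets whose union avoids some part. There are no $x\in X$ and $y\in Y$ outside $Q\cup Q'$ such that every edge leaving $Q$ or $Q'$ ends in $\{x,y\}$.

\bigskip

\noindent{\bf Proof of Claim 1:}
Otherwise $Q$, $Q'$ and $V(G)\setminus(Q\cup Q'\cup\{x,y\})$ are all pendant at $x$.
$\Box$

\bigskip

\noindent{\bf Claim 2.}\
There are four blocks.

\bigskip

\noindent{\bf Proof of Claim 2:}
By Lemma \ref{build}(a) and Camion's theorem, there are at least three blocks, and two of them are nonadjacent. Suppose that there are exactly three. The detours of the two nonadjacent blocks lie in the third block, and by Claim 1 they can be chosen to be different. By Lemma \ref{build}(b), the third block is not a single part. We may therefore assume that it is $V_1\cup V_2$ with $s(V_1)=f_{12}>0$, and that the other blocks are $V_3$ and $V_4$.

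Take any different detours $e_3$ of $V_3$ and $e_4$ of $V_4$. Let $\omega$ be the number of them joining $X_1$ to $Y_2$ minus the number joining $X_2$ to $Y_1$. By (V3), we can add $2f_{12}-\omega\geq0$ edges of $M\cap E_{12}$ disjoint from them. Lemma \ref{build}(c) applies unless no edge is added and the detours share an end. Hence $f_{12}=1$, and for every such choice, $e_3$ and $e_4$ share an end and both join $X_1$ to $Y_2$.

Since disjoint detours cannot be chosen, $|A_3\cup A_4|=1$ or $|B_3\cup B_4|=1$. Interchanging $X$ with $Y$ and $V_1$ with $V_2$ if necessary, we have $A_3=A_4=\{x\}$ with $x\in X_1$. Also $B_3\cup B_4\subseteq Y_2$, since otherwise one of $e_3,e_4$ could be replaced by a detour inside $V_1$.

The sets $V_3$ and $V_4$ are pendant at $x$, so the balanced set $V_1-x$ is not. Thus there is an edge $q\in E_{21}$. Now $e_3$, $e_4$, $q$ and one edge of $M\cap E_{12}$ disjoint from them satisfy Lemma \ref{build}(c), a contradiction.
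$\Box$

\bigskip

Thus $m=4$, and every part is a block. By (\ref{count}),
\begin{equation}
\sum_{j\neq i}|E_{ij}|=\sum_{j\neq i}|E_{ji}|>0\qquad(1\leq i\leq4). \label{euler}
\end{equation}
We are free to renumber the parts and to interchange $X$ with $Y$. In particular, the next claim also holds after these changes.

\bigskip

\noindent{\bf Claim 3.}\
If $V_3$ and $V_4$ are nonadjacent and $A_3=A_4=\{x\}$ with $x\in X_1$, then $B_3\cup B_4\subseteq Y_1$.

\bigskip

\noindent{\bf Proof of Claim 3:}
Both $V_3$ and $V_4$ are pendant at $x$. Since $E_{23}=E_{24}=\emptyset$, (\ref{euler}) gives $E_{21}\neq\emptyset$.

Suppose first that $B_3\cup B_4\subseteq Y_2$. By Claim 1, $V_3$ and $V_4$ have different detours. If $E_{21}$ contains an edge-pair, then it satisfies Lemma \ref{build}(c) together with these detours. Otherwise all edges of $E_{21}$ share a vertex $z$. A third set pendant at $x$ is then $V_1-x-z$ if $z\in Y_1$, and $V_1-x+z$ if $z\in X_2$. Both outcomes are contradictions.

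Suppose next that $B_3\cup B_4$ meets both $Y_1$ and $Y_2$. We may assume that there are $y\in B_3\cap Y_1$ and $y_4\in B_4\cap Y_2$. Try Lemma \ref{pair} with the detour $p=xy_4$ of $V_4$, any $q\in E_{21}$, and any detour of $V_3$ inside $V_1$. Since it must fail, $B_3\cap Y_1=\{y\}$ and every edge of $E_{21}$ has $Y$-end $y$.

As $V_1-x-y$ is not pendant at $x$, there is $y'\in B_4\cap Y_1$ with $y'\neq y$. If there were $y_3\in B_3\cap Y_2$, then Lemma \ref{pair} would apply to $p=xy_3$, any $q\in E_{21}$, and the detour $xy'$ of $V_4$. Hence $B_3=\{y\}$.

Now $V_2$ and $V_3$ are pendant at $y$, so $V_1-x-y$ is not. Therefore some $p\in E_{12}$ has $X$-end $x'\neq x$. Take any $q\in E_{21}$. The trace $x'y$ and the detours $xy$ and $xy'$ form a path in $V_1$, so Lemma \ref{pair} gives a connector, a contradiction.
$\Box$

\bigskip

The adjacency graph of the four parts is connected. By Camion's theorem and Lemma \ref{build}(a), it is not complete. After renumbering, one of the following four cases occurs.

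\medskip

\noindent Case 1: The adjacency graph is a star with center $V_1$.

The parts $V_2,V_3,V_4$ are not all pendant at one vertex. So we can choose their detours $x_jy_j$, for $j=2,3,4$, such that neither the three vertices $x_j$ nor the three vertices $y_j$ are all equal.

Suppose that two detours coincide, say those of $V_2$ and $V_3$. Then $x_4\neq x_2$ and $y_4\neq y_2$. By Claim 1, we can change one end of one of the two coinciding detours. After this change the three detours are distinct, and still no vertex lies on all of them. In a bipartite graph, three such edges form a linear forest. So Lemma \ref{build}(b) applies.

\medskip

\noindent Case 2: The adjacency graph is the path $V_3,V_1,V_2,V_4$.

By (\ref{euler}), $|E_{12}|=|E_{21}|>0$. Given detours $e_3$ of $V_3$ and $e_4$ of $V_4$, call an edge of $E_{12}\cup E_{21}$ {\it free in} $V_1$ if it avoids $e_3$, and {\it free in} $V_2$ if it avoids $e_4$. Claim 1, applied to $V_3$ and $V_2\cup V_4$, lets us choose $e_3$ so that some edge $g_1$ is free in $V_1$. In the same way, choose $e_4$ so that some edge $g_2$ is free in $V_2$.

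By Lemma \ref{pair}, it suffices to find $p\in E_{12}$ and $q\in E_{21}$ such that in each of the two parts at least one of them is free. This is immediate unless $g_1$ and $g_2$ are distinct and lie in the same set, say $E_{12}$. In that event $|E_{21}|\geq2$. At most one edge of $E_{21}$ meets both $e_3$ and $e_4$, so some $q\in E_{21}$ is free in one part. Let $p$ be whichever of $g_1,g_2$ is free in the other.

\medskip

\noindent Case 3: The parts $V_1,V_2,V_3$ are pairwise adjacent, and $V_4$ is adjacent only to $V_1$.

By (\ref{euler}), $|E_{14}|=|E_{41}|$. Hence $\Gamma-V_4$ has equal in- and out-degrees and is strongly connected, and
\begin{equation}
|E_{12}|+|E_{13}|=|E_{21}|+|E_{31}|. \label{tri}
\end{equation}
By Camion's theorem, we may assume that $E_{13}$, $E_{32}$ and $E_{21}$ are nonempty.

Try Lemma \ref{pair} with a detour $p$ of $V_3$ from $X_1$ to $Y_2$, any $q\in E_{21}$, and any detour of $V_4$. Since it must fail, there are $x\in X_1$ and $y\in Y_1$ such that $A_4=A_3\cap X_1=\{x\}$, $B_4=\{y\}$, and every edge of $E_{21}$ has $Y$-end $y$. By Claim 3, there is $x'\in A_3\cap X_2$. By Claim 1 applied to $V_4$ and $V_2\cup V_3$, some edge of $E_{12}\cup E_{31}$ avoids $\{x,y\}$. In each subcase below we apply Lemma \ref{pair}, using the detour $xy$ of $V_4$.

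\medskip

\noindent Case 3.1: Both $E_{12}$ and $E_{31}$ are nonempty.

Choose $p\in E_{12}$ and $y'\in B_3\cap Y_1$ so that $p$ avoids $x$ or $y'\neq y$. Let $q$ be the detour $x'y'$ of $V_3$.

\medskip

\noindent Case 3.2: $E_{31}=\emptyset$.

Choose $p\in E_{12}$ avoiding $x$. By (\ref{tri}), $|E_{21}|\geq2$. These edges have a common $Y$-end, so some $q\in E_{21}$ avoids $x'$. Use a detour of $V_3$ inside $V_2$ with $X$-end $x'$.

\medskip

\noindent Case 3.3: $E_{12}=\emptyset$.

Here we exchange the roles of $V_2$ and $V_3$ in Lemma \ref{pair}. Since $E_{32}$ and $E_{23}$ are nonempty, $V_2$ has a detour inside $V_3$. By (\ref{tri}), $|E_{13}|\geq2$. These edges have a common $X$-end, so some $p\in E_{13}$ avoids this detour. Choose $q\in E_{31}$ avoiding $y$.

\medskip

\noindent Case 4: The parts $V_3$ and $V_4$ are nonadjacent, and each is adjacent to both $V_1$ and $V_2$.

For $j=3,4$, (\ref{euler}) allows us to put
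$$\omega_j=|E_{1j}|-|E_{j1}|=|E_{j2}|-|E_{2j}|.$$
If $\omega_j\geq0$, then $V_j$ has a detour from $X_1$ to $Y_2$. If $\omega_j\leq0$, then it has one from $X_2$ to $Y_1$. Detours of $V_3$ and $V_4$ of opposite kinds would give a directed Hamiltonian cycle of $\Gamma$. We may thus assume that neither part has a detour from $X_2$ to $Y_1$. Then $\omega_3,\omega_4>0$, and by (\ref{euler}),
$$|E_{21}|=|E_{12}|+\omega_3+\omega_4\geq2.$$

If $V_3$ and $V_4$ have disjoint detours from $X_1$ to $Y_2$, then these and any two edges of $E_{21}$ satisfy Lemma \ref{build}(c). So, interchanging $X$ with $Y$ and $V_1$ with $V_2$ if necessary, we have $A_3\cap X_1=A_4\cap X_1=\{x\}$. By Claim 3, we may assume that there is $x'\in A_3\cap X_2$. It follows that $B_3\subseteq Y_2$.

Try Lemma \ref{pair} with a detour $p$ of $V_4$ from $x$ to $Y_2$, any $q\in E_{21}$, and a detour of $V_3$ with $X$-end $x'$. Since it must fail, $B_3=B_4\cap Y_2=\{y\}$ for some $y$, and every edge of $E_{21}$ has $X$-end $x'$. By Claim 3 with the classes interchanged, there is $y'\in B_4\cap Y_1$.

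The edges of $E_{21}$ have distinct $Y$-ends, so some $q\in E_{21}$ avoids $y'$. Lemma \ref{pair} applies to the detour $p=xy$ of $V_3$, this edge $q$, and the detour $xy'$ of $V_4$.

\medskip

Every case yields a connector. This contradiction proves Theorem \ref{main1}.
\hfill$\blacksquare$

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

\noindent{\bf Proof of Theorem \ref{main2}:}
By Theorem \ref{main1}, there are disjoint sets $S_1,S_2,S_3$ pendant at one vertex, say at $y\in Y$. Since $G$ is connected, (\ref{count}) shows that $y$ has a neighbor in each $S_j$.

Each vertex of $S_j\cap X$ has its $D$ neighbors in $(S_j\cap Y)+y$, so $|S_j\cap Y|\geq D-1$. Equality would make $y$ adjacent to all $D-1$ vertices of $S_j\cap X$, and then $y$ would have degree at least $D+1$. Hence $|S_j|\geq2D$.

The set $T=V(G)\setminus(S_1\cup S_2\cup S_3)$ is balanced and contains $y$, so $n\geq6D+2$. A vertex of $T\cap Y$ other than $y$ would have all its neighbors in $T$. This would give $|T|\geq2D$ and $n\geq8D$. Therefore $|T|=2$. No edge joins two of the sets $S_j$, so $G-T$ has at least three components.
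\hfill$\blacksquare$

\bigskip

The next construction forces three edges at one vertex, a device that goes back to Tutte's non-Hamiltonian cubic planar graph \cite{T}.

\bigskip

\noindent{\bf Proof of Theorem \ref{main3}:}
Let $t=\lfloor D/3\rfloor$. Take four copies of $K_{D,D}$ on disjoint vertex sets $S_0,S_1,S_2,S_3$. In $S_0$, choose a vertex $y\in Y$ and $3t$ distinct vertices $z_{j,l}\in X$, where $1\leq j\leq3$ and $1\leq l\leq t$. In $S_j$, choose $t$ independent edges $x_{j,l}y_{j,l}$ with $x_{j,l}\in X$. For all $j$ and $l$, replace the edge-pair
$$\{x_{j,l}y_{j,l},\ z_{j,l}y\}\qquad\mbox{by}\qquad\{x_{j,l}y,\ z_{j,l}y_{j,l}\}.$$
The resulting graph $G$ is bipartite and $D$-regular of order $8D$. The sets $S_1,S_2,S_3$ are pendant at $y$, so $G$ is not Hamiltonian.

Delete a set $Z$ of at most $t$ vertices. What remains of each of $S_0-y,S_1,S_2,S_3$ induces a complete bipartite graph minus a matching, with at least three vertices in each class. So each of these four subgraphs is connected. If $y\notin Z$, then $y$ has a neighbor in one of them. Hence $G-Z$ is connected if, for every $j$, some edge $z_{j,l}y_{j,l}$ survives.

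Otherwise, for one value of $j$, the set $Z$ consists of exactly one end of each of these $t$ edges. Then all edges $x_{i,l}y$ survive, and so do all edges $z_{i,l}y_{i,l}$ with $i\neq j$. Again $G-Z$ is connected. Thus $G$ is $(t+1)$-connected.
\hfill$\blacksquare$

\bigskip

Corollary \ref{cor} follows from these two theorems and the standard example of order $6D+2$. Take three copies of $K_{D,D}$ and delete a nonempty matching from each, with $D$ edges in total. Join one new vertex to the $X$-ends of the deleted edges, and another to their $Y$-ends. This graph is 2-connected, bipartite and $D$-regular, and deleting the new vertices leaves three components.

\section{Concluding Remarks}

Theorem \ref{main1} fails at order $10D+4$ for every $D\geq20$. Write $D=t_1+\cdots+t_5$ with the terms as equal as possible. For $1\leq j\leq5$, delete a matching of size $2t_j$ from a copy of $K_{D,D}$ with classes $X_j$ and $Y_j$. Add vertices $x,x'\in X$ and $y,y'\in Y$. In each copy, join half of the $Y$-ends of the deleted edges to $x$ and the other half to $x'$, and treat the $X$-ends and $y,y'$ in the same way. The graph is connected and $D$-regular. It is not Hamiltonian, since deleting the four new vertices leaves five components.

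Suppose that three disjoint sets were pendant at one vertex, say in $Y$. One of them meets $X$ in a nonempty set $A$ with $|A|<2D$ and $|N(A)|\leq|A|+1$. Put $\sigma_j=|N(A)\cap Y_j|-|A\cap X_j|$, which is nonnegative. If $A$ contains $x$ or $x'$, choose $j$ with $|A\cap X_j|<2D/5$. Then $\sigma_j\geq4$, so $|N(A)|\geq|A|+2$. Otherwise $A$ meets some $X_j$, and $\sigma_j\leq1$ forces $|A\cap X_j|\geq D-2$. Then $y,y'\in N(A)$, and again $|N(A)|\geq|A|+2$. Both cases are impossible.

Our positive results need $D$ to be large, and we have not computed $D_0$. Conjecture \ref{CH}, and Conjecture \ref{CL} restricted to order less than $8D$, are therefore not settled here for the finitely many smaller degrees. We also do not know whether Theorem \ref{main1} extends to all orders up to $10D+2$, or how the least order in Corollary \ref{cor} behaves when $k>\lfloor D/3\rfloor+1$.

\end{document}
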